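# Worst-Case In-Place Sorting with an Optimal Linear Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comparison-based sorting needs at least $\log n!\approx n\log n-1.4427n$ comparisons in the worst case. Among in-place algorithms running in $O(n\log n)$ time, median-of-medians QuickMergesort guarantees $n\log n+1.59n$ comparisons and Reinhardt's Mergesort guarantees $n\log n-1.329n$, up to lower-order terms.

We close the remaining linear gap. We give a deterministic algorithm that uses a constant number of extra words, runs in $O(n\log n)$ time, and makes at most $\log n!+o(n)$ comparisons on every input.

Its base case is a new polynomial-time variant of binary Insertionsort with at most $\log n!+O(n\,2^{-c\sqrt{\log n}})$ comparisons, for a constant $c>0$. This also sharpens Sergeev's bound on the number of comparisons needed when time and space are unrestricted.

**keywords:** in-place sorting, comparison complexity, mergesort, analysis of algorithms

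## 1 Introduction

Sorting $n$ elements takes at least $\log n!=n\log n-n\log e+O(\log n)$ comparisons in the worst case, where $\log$ is the binary logarithm and $\log e\approx1.4427$. Many algorithms attain the leading term, so what separates them is the coefficient $\kappa$ in a bound $n\log n+\kappa n+o(n)$. Mergesort and binary Insertionsort reach $\kappa\approx-0.91$, the former with linear extra space and the latter in quadratic time [8]. MergeInsertion, due to Ford and Johnson [4], reaches $\kappa\approx-1.329$. Manacher [9] showed that it is not optimal.

The task is harder if the algorithm has to work in place and in $O(n\log n)$ time. Katajainen, Pasanen and Teuhola [7] gave practical Mergesort variants with $n\log n+O(n)$ comparisons. Edelkamp and Weiß [2] obtained $n\log n+1.59n+O(n^{0.8})$ with median-of-medians QuickMergesort, which is also fast in practice. To our knowledge, the best coefficient is still Reinhardt's $\kappa\approx-1.329$ [10], obtained by sorting small blocks with MergeInsertion and merging them in place. On average, QuickMergesort reaches $-1.4106$ [3] if its base cases are sorted by the method of Iwama and Teruyama [6]. Recent work of Xu and Chick [13] reduces the number of element moves and does not optimize $\kappa$.

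Without limits on time and space, Sergeev [11] proved that $\log n!+o(n)$ comparisons suffice. The best remainder we are aware of is $O(n/\log^{1/5}n)$, from his analysis.

**Contribution.** We introduce *Priced Insertionsort*, a deterministic polynomial-time algorithm that makes at most
$$\log n!+O\big(n\,2^{-c\sqrt{\log n}}\big)$$
comparisons (Theorem 3.8). The remainder is $o(n/\log^A n)$ for every fixed $A$. With it as the base case of an in-place Mergesort, we obtain $O(n\log n)$ time, $O(1)$ extra words and
$$\log n!+O\big(n\,2^{-c\sqrt{\log\log n}}\big)=n\log n-n\log e+o(n)$$
comparisons in the worst case (Theorem 3.9). Thus the coefficient $1.59$ of [2] can be replaced by $-\log e$, which is optimal.

Binary search among $N$ positions costs $\lceil\log N\rceil$ comparisons, and our aim is to avoid the rounding. We keep partly located elements in bins and give each bin a price proportional to its load. Two elements are processed together whenever this is profitable at the current prices. We show that, once nothing is profitable, the price of a new element is at most $\log N+o(1)$.

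Several ingredients come from earlier work. Comparing new elements with each other before inserting them goes back to [4] and also appears in [6]. From Sergeev [11] we take the plan of inserting groups into a much longer list, keeping partly located elements in containers, and arguing with volumes. Prices proportional to queue lengths, analyzed with a quadratic potential, are the backpressure method of network routing [1, 12]. The passage from small blocks to an in-place algorithm follows [7, 10]; Sergeev's decision trees could be used there as well, with a weaker remainder. The new part is the pricing of two-element strategies and its analysis in Sections 3.1–3.3.

**Outline.** Section 2 fixes the model and provides two merging routines. Section 3 develops Priced Insertionsort and then the in-place algorithm. Section 4 states what remains open.

## 2 Preliminaries

We work on a word RAM with words of $\Theta(\log n)$ bits. Elements can only be compared and swapped. An algorithm is *in place* if it uses $O(1)$ words besides the array. We use Stirling's estimate
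$$n\log(n/e)\le\log n!\le n\log(n/e)+O(\log n).$$
The letter $c$ denotes a positive absolute constant, which may change from one occurrence to the next.

### 2.1 Merging with a buffer

A *buffer* is a part of the array whose elements may be permuted freely. The next two lemmas use standard techniques; the second combines ideas from [5, 7].

**Lemma 2.1.** *Given a buffer of $b\ge1$ elements, two adjacent sorted runs $A$ and $B$ can be merged in place with at most $|A|+|B|$ comparisons in time $O\big((|A|+|B|)\lceil|A|/b\rceil\big)$.*

*Proof.* We keep the two runs in the form $D\,A'B'$, where $D$ is finished output and $A',B'$ are the remaining parts. Write $A'=A_1A_2$ with $|A_1|=\min\{b,|A'|\}$, and rotate to obtain $D\,A_1B'A_2$. Swap $A_1$ into the buffer. Merge it with $B'$ by swaps, starting at the vacated cells, until $A_1$ is used up. Then rotate $A_2$ back in front of the rest of $B'$.

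Every comparison outputs one element. There are $\lceil|A|/b\rceil$ rounds, each taking linear time. ∎

**Lemma 2.2.** *An array of $n$ elements whose last $n-b$ elements are sorted can be sorted in place with $b\log n+O(b)$ comparisons in time $O(n\log n)$.*

*Proof.* Let $b\ge2$ and $m=\lfloor b/2\rfloor$. Sort the first $m$ elements by bottom-up Mergesort, with the next $b-m\ge m$ elements as a buffer. This takes at most $m\lceil\log m\rceil$ comparisons.

Merge them with the sorted part by swaps, writing the output from position $b-m+1$ onwards. To place the next of the $m$ elements, advance through the sorted part in jumps of length $s=\lceil n/m\rceil$ and finish with a binary search. There are at most $m$ successful jumps in total, and each element needs at most $1+\lceil\log s\rceil$ further comparisons.

The round therefore costs $m\log n+O(m)$ comparisons and $O(n+m\log m)$ time, and it replaces $b$ by $\lceil b/2\rceil$. After $O(\log n)$ rounds one element is left, which we insert by binary search. ∎

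### 2.2 Equal elements

Both lemmas allow equal elements. In Sections 3.1–3.4 we assume that all elements are distinct. The procedures there work on indices, so ties can be broken by index at no cost: for $i<j$, the single comparison "$x_j<x_i$?" decides the order of $x_i$ and $x_j$.

## 3 Priced Insertionsort

### 3.1 Bins and prices

Let $N\ge9$, and let $N-1$ sorted pivots be given. The *position* of a further element is one plus the number of pivots below it. Our first task is to *locate* $m$ elements, that is, to find their positions in $\{1,\dots,N\}$.

A *range* is a nonempty set of consecutive integers in $\{1,\dots,N\}$. For each range $I$ we keep a *bin* of elements whose positions are known to lie in $I$. If the bin holds $q_I$ elements, its *price* is
$$\pi(I)=q_I/N.$$
An element that enters the bin of a one-point range is located and is removed at once. These bins always have price $0$.

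**Strategies.** Suppose the positions $(x,z)$ of two elements are known to lie in a region $\mathcal R\subseteq\mathbb R^2$. With at most one comparison we can *cut* $\mathcal R$ in any of the following ways, where $t$ is real:

- into the parts $x\le t$ and $x>t$, by comparing the first element with a pivot;
- into the parts $z\le t$ and $z>t$, likewise;
- into the parts $x\le z$ and $x\ge z$, by comparing the two elements. These parts overlap on the diagonal.

A *strategy* for $\mathcal R$ is a finite binary tree of successive cuts. Each leaf is labelled with ranges $I',J'$ such that $I'\times J'$ contains all points of $\{1,\dots,N\}^2$ in the region of that leaf. To *play* the strategy, we make the comparisons and put the two elements into the bins $I'$ and $J'$.

The *cost* of a leaf is its depth plus $\pi(I')+\pi(J')$. Let $V(\mathcal R)$ be the minimum, over all strategies, of the largest cost of a leaf. It depends only on $\mathcal R\cap\{1,\dots,N\}^2$.

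**The algorithm.** A pair of ranges $I,J$, possibly equal, is *profitable* if $q_I,q_J\ge2$ and
$$\pi(I)+\pi(J)\ge V(I\times J)+5/N.$$
The prices are *stable* if no pair is profitable. The procedure Locate starts with empty bins and does the following for each of the $m$ elements:

1. Put the element into the bin of $\{1,\dots,N\}$.
2. While there is a profitable pair $I,J$, take one element from each of the two bins and play an optimal strategy for $I\times J$. Optimality refers to the prices before the two elements are taken out.

At the end, the elements left in the bins are located by binary search.

Let $P_N$ be the largest value of $\pi(\{1,\dots,N\})$ over all stable prices.

**Lemma 3.1.** *Locate makes at most $mP_N+O(N^3\log^2N)$ comparisons and runs in time polynomial in $m+N$.*

*Proof.* Consider the potential
$$\Phi=\frac1N\sum_I\binom{q_I}{2}.$$
It is nonnegative and initially zero. Prices are stable before each execution of step 1, so that step raises $\Phi$ by at most $P_N$.

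Now consider one play, with all prices taken before the play. Removing the two elements lowers $\Phi$ by at least $\pi(I)+\pi(J)-3/N$. Putting them into $I'$ and $J'$ raises it by at most $\pi(I')+\pi(J')+1/N$. Hence the number of comparisons plus the change in $\Phi$ is at most
$$V(I\times J)-\pi(I)-\pi(J)+4/N\le-1/N.$$
So there are at most $NmP_N$ plays, and together they make at most $mP_N$ comparisons.

Binary search on both elements shows that $V(I\times I)\le2\lceil\log N\rceil$. Stable prices therefore satisfy $\pi(I)\le\lceil\log N\rceil+1$. In particular, $P_N=O(\log N)$, and only $O(N^3\log N)$ elements remain for the final binary searches.

It remains to find optimal strategies. A cut is useless if one of its parts contains all relevant integer points of the current region. Without such cuts, every region that arises from $I\times J$ is described by two ranges and at most one of the conditions $x\le z$ and $x\ge z$. There are $O(N^4)$ such regions, and all costs are multiples of $1/N$. Dynamic programming thus finds optimal strategies in polynomial time. ∎

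### 3.2 Stable prices

To bound $P_N$, fix any stable prices. From now on, *intervals* are real and half-open, $I=(a,b]$, with length $|I|=b-a$. They need not lie inside $(0,N]$. Define
$$F(I)=F(a,b)=\min\big\{2^{\pi(I')}: I'\text{ is a range containing }I\cap\{1,\dots,N\}\big\},$$
and put
$$W(\mathcal R)=2^{V(\mathcal R)},\qquad \sigma=2^{5/N}<3/2.$$
Note that $F$ is a step function of the endpoints and that $F(0,N)=2^{\pi(\{1,\dots,N\})}$.

**Lemma 3.2.** *Let $I,J$ be intervals.*

*(a) $F$ is monotone under inclusion, and $W(\mathcal R)\le F(I)F(J)$ if $\mathcal R\subseteq I\times J$.*

*(b) If a cut divides $\mathcal R$ into $\mathcal R_1$ and $\mathcal R_2$, then $W(\mathcal R)\le2\max\{W(\mathcal R_1),W(\mathcal R_2)\}$.*

*(c) $F(I)F(J)\le\sigma W(I\times J)$ if $I=J$, or if $F(I),F(J)\ge2$.*

*(d) If $|I|\le2^j$ for an integer $j\ge0$, then $F(I)\le\sigma2^j$.*

*Proof.* Parts (a) and (b) follow from the definitions.

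For (c), let $I_0$ and $J_0$ be the intersections of $I$ and $J$ with $\{1,\dots,N\}$. If both are ranges whose bins hold at least two elements, the claim follows from stability. This is the case when $F(I),F(J)\ge2$. Otherwise $I=J$ and $F(I)\le2^{1/N}$, and the claim follows from $W\ge1$.

For (d), the interval $I$ contains at most $2^j$ integers. Binary search gives $W(I\times I)\le4^j$, and (c) applies. ∎

We write $H(\lambda,E)$ for the statement
$$F(I)\le(1+E)|I|\quad\text{for all intervals with }|I|\ge\lambda.$$
By part (d), $H(1,2)$ holds. Our goal is to decrease $E$ at the expense of increasing $\lambda$.

### 3.3 Reducing the rounding loss

Assume $H(\lambda,E)$ with $\lambda\ge1$ and $0<E\le2$. Put
$$\rho=1+E,\qquad\theta=\gamma E,\qquad\lambda^*=80\lambda/\theta^3.$$
Here $\gamma\le1/2$ is a small positive absolute constant, fixed in Lemma 3.6. *The constants hidden in the $O$-notation in Lemmas 3.3–3.5 do not depend on $\gamma$.* We also assume $N\ge\lambda^*$, so that $\sigma\le1+\theta$.

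The *saving* of an interval $I=(a,b]$ is
$$G(I)=G(a,b)=\max\{0,\ \rho(b-a)-F(a,b)\}.$$
We have $0\le G(I)\le\rho|I|$, and $F(I)=\rho|I|-G(I)$ if $|I|\ge\lambda$. Shorter intervals satisfy $F(I)\le3\lambda$ by monotonicity. Hence every interval satisfies
$$F(I)\le\rho|I|-G(I)+3\lambda.\tag{1}$$

We will show that many intervals have a positive saving and that long intervals inherit the savings of their subintervals.

**Trapezoids.** After two elements have been compared, the remaining region is typically a *trapezoid*
$$T=\{(x,z): s<z\le t,\ a<x\le z\},\qquad a\le s<t.$$

**Lemma 3.3.** *If $L\ge\max\{t-a,\lambda^*\}$, then*
$$W(T)\le\rho^2\operatorname{area}(T)-\rho\int_s^tG(a,y)\,dy+O(\theta L^2).$$
*For the mirror image $\{s<z\le t,\ z\le x\le b\}$, where $t\le b$, the same holds with $G(y,b)$ in place of $G(a,y)$, provided $L\ge\max\{b-s,\lambda^*\}$.*

*Proof.* On $[s,t]$, the function $\varphi(y)=F(a,y)+\theta L$ is nondecreasing and satisfies $\theta L\le\varphi\le4L$. Let $M$ be the power of two with $10/\theta^2\le M<20/\theta^2$, and put
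$$A=\theta L^2+\int_s^t\varphi(y)\,dy,\qquad B=(1+\theta)A/M.$$
Starting at $y_0=t$, set $y_{i+1}=y_i-B/\varphi(y_i)$ until, after $k$ steps, $y_k\le s$. The tiles $(y_{i+1},y_i]$ cover $(s,t]$. Each has length at least $B/(4L)\ge\theta^3L/80\ge\lambda$ and at most $B/(\theta L)$.

For $i\le k-2$ we have
$$B=(y_i-y_{i+1})\varphi(y_i)\le\int_{y_{i+1}}^{y_i}\varphi(y)\,dy+\frac{B}{\theta L}\big(\varphi(y_i)-\varphi(y_{i+1})\big).$$
Summing gives $(k-1)B\le A+4B/\theta$. Therefore
$$k\le\frac{M}{1+\theta}+\frac5\theta\le M.$$

So at most $\log M$ cuts determine the tile containing $z$. The remaining region lies in $(a,y_i]\times(y_{i+1},y_i]$, and $H(\lambda,E)$ gives
$$F(a,y_i)\,F(y_{i+1},y_i)\le\varphi(y_i)\cdot\rho B/\varphi(y_i)=\rho B.$$
By Lemma 3.2(a) and (b),
$$W(T)\le M\rho B=\rho(1+\theta)A\le\rho\int_s^tF(a,y)\,dy+O(\theta L^2).$$
Now apply (1) and use $\lambda\le\theta L$. For the mirror image, use $\varphi(y)=F(y,b)+\theta L$ and lay the tiles from the left. ∎

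**Two elements from the same interval.** Comparing two such elements passes savings on from subintervals to the whole interval.

**Lemma 3.4.** *If $L=b-a\ge2\lambda^*$ and $\mu=(a+b)/2$, then*
$$G(a,b)\ge\frac1{L^2}\int_\mu^b\!\int_a^\mu G(x,y)\,dx\,dy-O(\theta L).$$

*Proof.* First assume only $L\ge\lambda^*$, and let
$$\bar G=\frac1L\int_a^bG(a,y)\,dy\le\rho L/2.$$
Cut the square $(a,b]^2$ along the diagonal. Up to exchanging the two elements, both halves are the trapezoid with $s=a$ and $t=b$. Lemmas 3.2 and 3.3 give
$$F(a,b)^2\le\rho^2L^2-2\rho L\bar G+O(\theta L^2)\le(\rho L-\bar G)^2+O(\theta L^2).$$
Since $\rho L-\bar G\ge L/2$, taking square roots yields
$$G(a,b)\ge\frac1L\int_a^bG(a,y)\,dy-O(\theta L).\tag{2}$$
Viewing both halves as mirror images of trapezoids gives, in the same way,
$$G(a,b)\ge\frac1L\int_a^bG(x,b)\,dx-O(\theta L).\tag{3}$$

Now let $L\ge2\lambda^*$. For $y\in[\mu,b]$, inequality (3) applies to $(a,y]$ and gives
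$$G(a,y)\ge\frac1L\int_a^\mu G(x,y)\,dx-O(\theta L).$$
Substitute this into (2), and use $G\ge0$ for $y<\mu$. ∎

**Two elements from concentric intervals.** Savings arise from intervals whose length is a power of two. We now choose two concentric intervals so that, in one branch of a strategy, the first element lands in such an interval.

Let $\beta=(1+\rho)/(3+\rho)\in[1/2,2/3]$. For $r\in[1/8,1/4]$ define
$$h(r)=\sqrt{(1-\beta)(1-r)^2+\beta(1+r)^2},\qquad \psi(r)=\frac{\rho}{1+\rho}\cdot\frac{1-r+h(r)}2.$$
Since $h^2=1+r^2+(4\beta-2)r$, we have $1\le h\le1+r$ and $h'=(r+2\beta-1)/h\le7/12$. Consequently,
$$\frac7{16}\le\psi\le\frac34,\qquad\psi'\le-\frac5{48}.\tag{4}$$

**Lemma 3.5.** *Let $\ell\ge\lambda^*$ be a power of two, $u\in\mathbb R$ and $r\in[1/8,1/4]$. Put*
$$L=\ell/\psi(r),\qquad X=(u-L,u+L],\qquad Z=(u-rL,u+rL].$$
*Then $G(X)+G(Z)\ge E\ell/18-O(\theta\ell)$.*

*Proof.* By (4), $4\ell/3\le L\le16\ell/7$ and $|X|\ge|Z|\ge\ell/3$. If $F(X)<2$ or $F(Z)<2$, the corresponding saving is at least $\ell/3-2\ge\ell/4$, and we are done. So we may use Lemma 3.2(c).

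Cut $X\times Z$ along the diagonal and consider the half $x\le z$. Write $a=u-L$ and $h=h(r)$. In this half, $z-a$ ranges from $(1-r)L$ to $(1+r)L$, and the area is $2rL^2$.

Cut this half at $z=a+hL$, and then cut its lower part at $x=a+\ell$. Since $\ell\le3L/4\le(1-r)L$, we obtain three regions:

- the rectangle $T_0=(a,a+\ell]\times(a+(1-r)L,\ a+hL]$;
- the rest $T_1$ of the lower part, a trapezoid;
- the upper part $T_2$, also a trapezoid.

By the choice of $h$, the lower part has area
$$\tfrac12\big(h^2-(1-r)^2\big)L^2=\beta\cdot2rL^2.$$
By the choice of $\psi$, the rectangle makes up the fraction $\rho/(1+\rho)$ of it. Thus, with $A=2rL^2/(3+\rho)$, the areas of $T_0,T_1,T_2$ are $\rho A$, $A$ and $2A$.

The first side of $T_0$ has length $\ell$, a power of two, so Lemma 3.2(d) applies to it. The second side has length at least $rL\ge\lambda$, so $H(\lambda,E)$ applies to it. Hence
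$$W(T_0)\le\sigma\rho\operatorname{area}(T_0)=\sigma\rho^2A.$$
Lemma 3.3, with length parameter $2L$, gives
$$W(T_1)\le\rho^2A+O(\theta\ell^2),\qquad W(T_2)\le2\rho^2A+O(\theta\ell^2).$$

The regions $T_0$ and $T_1$ are reached after three cuts, and $T_2$ after two. The half $x\ge z$ is handled by the mirror image of this construction. Since $|X||Z|=2(3+\rho)A$, we obtain
$$F(X)F(Z)\le8\rho^2A+O(\theta\ell^2)=\frac4{4+E}\,\rho^2|X||Z|+O(\theta\ell^2).$$
On the other hand,
$$F(X)F(Z)=\big(\rho|X|-G(X)\big)\big(\rho|Z|-G(Z)\big)\ge\rho^2|X||Z|-\rho|X|\big(G(X)+G(Z)\big).$$
As $4/(4+E)\le1-E/6$, it follows that $G(X)+G(Z)\ge E|Z|/6-O(\theta\ell)$. Finally, $|Z|\ge\ell/3$. ∎

Lemma 3.5 does not tell us which of the two intervals has the saving. We therefore average over $u$ and $r$.

**Lemma 3.6.** *There is an absolute constant $K\ge800$ with the following property. If $\lambda\ge1$, $0<E\le2$ and $\lambda'=K\lambda/E^3\le N$, then $H(\lambda,E)$ implies $H\big(\lambda',(1-10^{-7})E\big)$.*

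*Proof.* Take $K=800/\gamma^3$, so that $\lambda'=10\lambda^*$. Let $(a,b]$ have length $\Lambda\ge\lambda'$ and midpoint $\mu$. Let $\ell$ be the power of two with $\Lambda/10<\ell\le\Lambda/5$.

Let $(u,r)$ range over $|u-\mu|\le\ell/6$ and $1/8\le r\le1/4$, a set of area $\ell/24$. Define $X$ and $Z$ as in Lemma 3.5. Their half-lengths $L$ and $rL$ lie in $[\ell/6,\,16\ell/7]$. Since $1/6+16/7<5/2$, both intervals have their left endpoint in $[a,\mu]$ and their right endpoint in $[\mu,b]$.

By (4),
$$\frac{dL}{dr}=-\frac{\ell\psi'}{\psi^2}\ge\frac\ell6,\qquad\frac{d(rL)}{dr}\ge L\ge\frac\ell6.$$
So the two maps that send $(u,r)$ to the endpoints of $X$ and of $Z$ are injective, with Jacobians of absolute value at least $\ell/3$. As $G\ge0$, a change of variables gives
$$2\int_\mu^b\!\int_a^\mu G(x,y)\,dx\,dy\ \ge\ \frac\ell3\iint\big(G(X)+G(Z)\big)\,du\,dr\ \ge\ \frac{E\ell^3}{1296}-O(\theta\ell^3).$$
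Lemma 3.4 and $\ell>\Lambda/10$ now yield
$$G(a,b)\ge\frac{E\Lambda}{3\cdot10^6}-O(\gamma E\Lambda).$$
The hidden constant does not depend on $\gamma$. We fix $\gamma$ so small that the right side is at least $10^{-7}E\Lambda$. Then
$$F(a,b)=\rho\Lambda-G(a,b)\le\big(1+(1-10^{-7})E\big)\Lambda.\qquad∎$$

**Lemma 3.7.** $P_N\le\log N+O\big(2^{-c\sqrt{\log N}}\big)$.

*Proof.* Put $E_i=2(1-10^{-7})^i$, $\lambda_0=1$ and $\lambda_{i+1}=K\lambda_i/E_i^3$. The sequence $\lambda_i$ is increasing and unbounded, and $\log\lambda_i=O(i^2)$. By $H(1,2)$ and Lemma 3.6, $H(\lambda_i,E_i)$ holds whenever $\lambda_i\le N$.

The largest such $i$ satisfies $i+1\ge c\sqrt{\log N}$. For this $i$,
$$\pi(\{1,\dots,N\})=\log F(0,N)\le\log N+\log(1+E_i).$$
The stable prices were arbitrary, so the lemma follows. ∎

### 3.4 Basic version

Priced Insertionsort extends a sorted list in batches. Suppose the list has $t$ elements, where $t$ exceeds a sufficiently large constant. Let $m=\lfloor t^{2/3}\rfloor$, and choose the integer $j$ with $t^{5/6}\le2^j<2t^{5/6}$.

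Group the $t+1$ gaps of the list into *cells* of $2^j-m$ consecutive gaps; the last cell may be smaller. The number of cells is
$$N=\left\lceil\frac{t+1}{2^j-m}\right\rceil=\Theta(t^{1/6}),\qquad\text{and}\qquad N2^j\le t\big(1+O(t^{-1/6})\big).$$
The $N-1$ list elements that separate the cells serve as pivots.

We run Locate on the next $m$ input elements. Then we insert them one after another, each by binary search in its cell. No cell ever has more than $2^j$ gaps, so each of these searches takes at most $j$ comparisons. By Lemmas 3.1 and 3.7, the number of comparisons per element of the batch is at most
$$\log N+j+O\big(2^{-c\sqrt{\log N}}\big)+O\Big(\frac{N^3\log^2N}{m}\Big)\le\log t+O\big(2^{-c\sqrt{\log t}}\big).$$
If the $i$-th input element belongs to this batch, then $t<i\le2t$. Its share is therefore at most $\log i+O(2^{-c\sqrt{\log i}})$.

A constant number of elements at the beginning, and the last incomplete batch, are inserted by ordinary binary search. There are $O(n^{2/3})$ such elements, and the $i$-th input element among them costs at most $\log i+1$. Summing over $i$, and bounding the excess for $i\le\sqrt n$ by $O(\sqrt n)$, gives the following result.

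**Theorem 3.8.** *Priced Insertionsort is deterministic, runs in polynomial time, and sorts $n$ elements with at most*
$$\log n!+O\big(n\,2^{-c\sqrt{\log n}}\big)$$
*comparisons in the worst case.*

### 3.5 In-place version

We apply Theorem 3.8 to blocks so small that the whole computation fits into a constant number of words.

On $k$ elements, Priced Insertionsort can work with the indices $1,\dots,k$ and access the elements only through comparisons. Hence there is an integer constant $C\ge1$ such that, for $k\ge2$, a Turing machine with a comparison oracle computes the sorting permutation in at most $k^C$ steps. If $k^C\le\log n$, its tapes fit into $O(1)$ words, and each step takes constant time on the word RAM. The permutation can then be applied by swaps.

Let $n$ be sufficiently large and put $k_0=\lfloor(\log n)^{1/C}/2\rfloor$. Choose the integer $d$ with $k_0+1\le n/2^d<2k_0+2$, and set
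$$k=\lfloor n/2^d\rfloor-1,\qquad n'=k2^d,\qquad b=n-n'.$$
Then $k_0\le k\le2k_0$ and $2^d\le b<2^{d+1}$, so $b=\Theta(n/k)$. The first $b$ elements of the array serve as a buffer. The algorithm has three steps:

1. Divide the other $n'$ elements into $2^d$ blocks of size $k$, and sort each block with Priced Insertionsort.
2. Merge the blocks pairwise in $d$ rounds, using Lemma 2.1.
3. Sort the buffer into the result, using Lemma 2.2.

All three steps work in place. Step 1 takes $O(n\log n)$ time, and so does step 3. In step 2, a round with runs of length $\ell$ takes $O(n\lceil\ell/b\rceil)$ time. The sum over all rounds is
$$O(nd+n^2/b)=O(n\log n+nk)=O(n\log n).$$

By Theorem 3.8 and Stirling's estimate, step 1 makes at most
$$n'\log(k/e)+O\big(n\,2^{-c\sqrt{\log k}}\big)$$
comparisons. Step 2 makes at most $n'd$, and step 3 at most $b\log n+O(b)$. Since $\log k+d=\log n'\le\log n$ and $b=O(n/k)$, the total is at most
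$$n\log(n/e)+O\big(n\,2^{-c\sqrt{\log k}}\big).$$
Finally, $n\log(n/e)\le\log n!$ and $\log k=\Theta(\log\log n)$. We have shown:

**Theorem 3.9.** *There is a deterministic algorithm that sorts $n$ elements with $O(1)$ extra words, in $O(n\log n)$ time, and with at most*
$$\log n!+O\big(n\,2^{-c\sqrt{\log\log n}}\big)=n\log n-n\log e+o(n)$$
*comparisons in the worst case. The coefficient $-\log e$ of the linear term is optimal.*

### 3.6 Summary of bounds

Table 1 places the two theorems next to the earlier results.

| Algorithm | Extra words | Time | Worst-case comparisons |
|---|---|---|---|
| MoMQuickMergesort [2] | $O(\log n)$ | $O(n\log n)$ | $n\log n+1.59n+O(n^{0.8})$ |
| Reinhardt [10] | $O(1)$ | $O(n\log n)$ | $n\log n-1.329n+o(n)$ |
| **Theorem 3.9** | $O(1)$ | $O(n\log n)$ | $\log n!+O(n\,2^{-c\sqrt{\log\log n}})$ |
| Sergeev [11] | unrestricted | unrestricted | $\log n!+o(n)$ |
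| **Theorem 3.8** | polynomial | polynomial | $\log n!+O(n\,2^{-c\sqrt{\log n}})$ |

*Table 1: Worst-case upper bounds. The lower bound is $\log n!\approx n\log n-1.4427n$.*

## 4 Conclusion

The information-theoretic bound can be met up to $o(n)$ comparisons by a deterministic algorithm that works in place and in $O(n\log n)$ time. This settles the linear term. The following questions remain open:

- Do $\log n!+O(n^{1-\varepsilon})$ comparisons suffice for some $\varepsilon>0$? We could neither prove nor refute this. Lemma 3.6 gains a constant factor in $E$ but loses a factor of order $E^{-3}$ in length. A version that loses only a constant factor would give such a bound.
- Can the remainder of Theorem 3.8 be achieved in place and in $O(n\log n)$ time? Theorem 3.9 has a weaker remainder because its blocks must fit into $O(\log n)$ bits of working memory.
- Can the optimal linear term be combined with stability, or with few moves? Our in-place algorithm is unstable, and the algorithms of [10, 13] make fewer moves.
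- How does pricing behave on inputs of realistic size? Our constants are far too weak for a practical claim, and we have run no experiments.
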